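# Symplectic extension of quasiconformal mappings of the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a symplectic analogue of the Beurling–Ahlfors extension theorem for the Heisenberg group $\mathbf H$. A $K$-quasiconformal homeomorphism of $\mathbf H$ is the boundary value of a symplectomorphism of the complex hyperbolic plane if and only if it is a locally uniform limit of contactomorphisms. The extension can then be chosen $L$-bi-Lipschitz, with $L$ depending only on $K$. The distortion need not be small, and the map need not lie on a quasiconformal flow. In particular, the theorem applies to every orientation-preserving quasiconformal $C^2$ diffeomorphism.

## Introduction and statement of results

A quasiconformal map of the round sphere extends to a bi-Lipschitz map of real hyperbolic space, with a constant controlled by its distortion. This is the outcome of work of Beurling, Ahlfors, Carleson [Ca], Tukia and Väisälä [TV], and it links deformations of conformal structures to hyperbolic geometry.

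Spherical CR geometry has its own quasiconformal maps, introduced by Korányi and Reimann [KR1]. Their extremal problems are studied by Balogh, Fässler and Platis [BFP], and by Timsit [Ti], who constructs minimisers by lifting area-preserving maps of the half-plane. These maps respect a contact structure, so their natural extensions to the complex hyperbolic plane are symplectic.

Korányi and Reimann constructed such extensions for flows, by extending the generating vector field to a Hamiltonian one [KR2, KR3]. Their bounds depend on the vector field, and not only on the distortion of the map. See [Pl] for a survey. Without the symplectic condition, Xie [Xi] obtained bi-Lipschitz extensions for Heisenberg groups of dimension at least five (see also [Lu]). Kalaj, Gjokaj and Jaćimović [KGJ] recently showed that the barycentric extension is bi-Lipschitz for small distortion, but can fail to be injective for smooth maps of large distortion. Here we determine which quasiconformal maps of the first Heisenberg group extend symplectically, for arbitrary distortion.

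We first fix notation. The group $\mathbf H$ is $\mathbb C\times\mathbb R$, with product $(z,t)(z',t')=(z+z',t+t'+2\Im(z\bar z'))$. It carries the norm $\|(z,t)\|=(|z|^4+t^2)^{1/4}$ and the distance $d(p,q)=\|p^{-1}q\|$. Open balls are written $B(p,r)$, and $B_r=B(0,r)$. A *similarity* is a composition of a left translation $\tau_a$ and a dilation $\Delta_r(z,t)=(rz,r^2t)$.

The contact structure is $\xi=\ker\omega$, where $\omega=dt+2\Im(\bar z\,dz)$. It extends to the standard tight structure on $S^3=\mathbf H\cup\{\infty\}$. A *contactomorphism* is a $C^\infty$ diffeomorphism $g$ of $\mathbf H$ with $g^*\omega=\lambda_g\omega$ and $\lambda_g>0$. A homeomorphism of $\mathbf H$ is *approximable* if it is a locally uniform limit of contactomorphisms. No bound on their distortion is required.

A $K$-quasiconformal homeomorphism $f$ of $\mathbf H$ is quasisymmetric [KR1]:
$$\frac{d(f(p),f(q))}{d(f(p),f(q'))}\le\eta\left(\frac{d(p,q)}{d(p,q')}\right),$$
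where the homeomorphism $\eta$ of $[0,\infty)$ depends only on $K$. A contactomorphism is $K$-quasiconformal when the ratio of the singular values of its differential on $\xi$ is at most $K$.

The complex hyperbolic plane $\mathbf H^2_{\mathbb C}$ is the Siegel domain $\{\Im w>|z|^2\}$. Writing $w=t+i(|z|^2+v)$ identifies it with $\mathbf H\times(0,\infty)$. Its metric and Kähler form are
$$\frac{|dz|^2}{v}+\frac{dv^2+\omega^2}{4v^2}\qquad\text{and}\qquad\frac14\,d\theta,\quad\text{where }\theta=\frac{\omega}{v}.$$
A contactomorphism $g$ has a lift $\hat g(p,v)=(g(p),\lambda_g(p)v)$ which preserves $\theta$. Lifts of similarities are isometries. We call $f$ the *boundary value* of $F$ if the two maps together form a homeomorphism of the closed ball $\mathbf H^2_{\mathbb C}\cup S^3$ fixing $\infty$.

**Main Theorem.** *For every $K\ge1$ there are constants $K'$ and $L$ such that the following are equivalent for a $K$-quasiconformal homeomorphism $f$ of $\mathbf H$.*

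1. *$f$ is approximable.*
2. *$f$ is a locally uniform limit of $K'$-quasiconformal contactomorphisms.*
3. *$f$ is the boundary value of a symplectomorphism of $\mathbf H^2_{\mathbb C}$.*
4. *$f$ is the boundary value of a $C^\infty$, $L$-bi-Lipschitz symplectomorphism of $\mathbf H^2_{\mathbb C}$.*

Condition 1 holds for all $C^2$ diffeomorphisms with $f^*\omega=\lambda\omega$ and $\lambda>0$ (Example 4.2.3). Thus, in the regularity and orientation class used in [Ti], every $K$-quasiconformal diffeomorphism of $\mathbf H$ has an $L(K)$-bi-Lipschitz symplectic extension.

A quasi-isometry of $\mathbf H^2_{\mathbb C}$ is determined up to bounded distance by its boundary map. So the theorem also says that *every symplectic quasi-isometry of $\mathbf H^2_{\mathbb C}$ is at bounded distance from a bi-Lipschitz symplectomorphism*.

The constants come from compactness and are not explicit. We do not decide whether condition 1 holds for every non-smooth orientation-preserving quasiconformal map.

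The idea is to approximate $f$ at each scale $2^s$ by a contactomorphism $g_s$ built from finitely many local models, and then to glue the lifts $\hat g_s$ by Hamiltonian flows. The use of finitely many models comes from Carleson [Ca] and Tukia–Väisälä [TV]. To adapt it, we must cut off a contactomorphism which is only $C^0$-close to the identity. We do this with Giroux's convex surfaces and his cell-by-cell uniqueness argument [Gi3]. The converse uses the shape invariant of Sikorav and Eliashberg [Si, El1], which Müller [Mü] used to characterise smooth contact embeddings.

Section 1 lists the topological results that we quote. Section 2 proves the approximation theorem used in both directions. Section 3 shows that condition 1 implies conditions 2 and 4. Section 4 shows that condition 3 implies condition 1, even without quasiconformality, and gives examples. The remaining implications are immediate.

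## 1. Background from three-dimensional topology

### 1.1. Homeomorphisms and diffeomorphisms

"Isotopic in an open set" refers to an ambient isotopy of homeomorphisms with compact support in that set.

**(T1)** (Moise, Munkres, Cerf, Hatcher [Mo, Mu, Ce, Ha].) A homeomorphism of $S^3$ is a uniform limit of diffeomorphisms. If it is already a diffeomorphism near a closed set, the approximations can be chosen to agree with it on that set. Two smooth knots which are isotopic in an open set are smoothly isotopic there.

**(T2)** (Edwards–Kirby [EK, Theorem 5.1 and its corollaries].) A homeomorphism of $S^3$ close to the identity is joined to it by an isotopy close to the identity. This isotopy can be cut off outside any neighbourhood of the track of a compact set.

Moreover, let $C\subset U$ and $D\subset U'$, with $C,D$ compact and $U,U'$ open. Let $h$ be an embedding of $U$, close enough to the inclusion and equal to it on $U\cap U'$. Then some homeomorphism supported in a fixed compact subset of $U$ equals $h$ on $C$ and the identity on $D$. It tends to the identity as $h$ tends to the inclusion.

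### 1.2. Convex surfaces

A surface is *convex* if it is transverse to a contact vector field. Its *dividing set* is the locus where this field lies in $\xi$. A closed convex surface $\Sigma$ has arbitrarily thin neighbourhoods $\Sigma\times\mathbb R$ on which $\xi$ is $\mathbb R$-invariant, and every closed surface can be perturbed to be convex [Gi1]. We write $tb$ for the Thurston–Bennequin number and $i(\cdot,\cdot)$ for the geometric intersection number.

**(C1)** (Flexibility [Gi1], [Ho, §3.1].) Let $S$ be a compact connected $\xi$-convex surface with Legendrian boundary, possibly with corners, in standard form near $\partial S$. Let $\xi'$ be a contact structure equal to $\xi$ near $\partial S$. A $C^\infty$-small perturbation away from $\partial S$ makes $S$ convex for $\xi'$, with the same transverse field near $\partial S$. If the two dividing sets are then isotopic relative to $\partial S$, there is a diffeomorphism $\psi$ with $\psi^*\xi'=\xi$ near $S$. It is the identity near $\partial S$ and is supported in any given neighbourhood of $S$.

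**(C2)** (Giroux's criterion [Gi2], [Ho].) In a tight manifold, no closed dividing curve of a convex surface other than a sphere bounds a disc. Hence a convex disc whose boundary has twisting $-1$ is divided by a single arc.

**(C3)** (Eliashberg [El2].) Two tight structures on a ball which agree near the boundary are related by a diffeomorphism equal to the identity near the boundary.

**(C4)** (Semi-local Bennequin inequality [Gi2, Proposition 4.10 of the arXiv version].) Let $\Sigma\times\mathbb R$ be a tight invariant neighbourhood of a closed convex surface with dividing set $\Gamma$. Let $c\subset\Sigma$ be an essential simple closed curve. Among Legendrian curves smoothly isotopic to $c$ in $\Sigma\times\mathbb R$, the maximal twisting relative to the framing given by $\Sigma$ is $-\frac12 i(c,\Gamma)$.

**(C5)** (Contact cell decompositions [Gi3], [Et, §4].) The sphere $S^3$ has cell decompositions of arbitrarily small mesh with the following properties.

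- The $1$-skeleton is Legendrian, lies in $\mathbf H$, and has all valences at least $3$. The $2$-cells are convex, and their boundaries have twisting $-1$.
- The $1$-skeleton has a thin standard neighbourhood $N$, with convex boundary $\Sigma$ of genus at least $2$ and dividing set $\Gamma$.
- Convex meridian discs $D_i$, one for each edge, cut $N$ into balls. The curves $\alpha_i=\partial D_i$ are Legendrian with $tb=-1$.
- The $\alpha_i$ cut $\Sigma$ into *pieces*. Each piece is a sphere with $k\ge3$ holes, on which $\Gamma$ consists of $k$ arcs joining the holes cyclically.
- Near $\alpha_i$ there are coordinates $(x,y,z)$, with $x\in\mathbb R/2\pi\mathbb Z$, in which $\xi=\ker(\sin x\,dy+\cos x\,dz)$, $\Sigma=\{z=0\}$, $\alpha_i=\{y=z=0\}$, and the transverse field is $\partial_z$.

**(C6)** (Eliashberg–Mishachev [El2, EM].) The group of compactly supported contactomorphisms of $\mathbf H$ is connected.

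## 2. Contact approximation and cutting off

### 2.1. Correction of a diffeomorphism

In this subsection distances refer to the round metric of $S^3$, and $\xi$ is regarded as a plane field without coorientation.

**Definition 2.1.1.** A homeomorphism $f$ of $S^3$ which fixes $\infty$ and preserves the orientation of $S^3$ *preserves twisting* if the following holds for both $f$ and $f^{-1}$. For every Legendrian knot $\gamma\subset\mathbf H$ and every open neighbourhood $V$ of $\gamma$, the knot $f(\gamma)$ is isotopic in $f(V)$ to a Legendrian knot with the same $tb$ as $\gamma$.

**Theorem 2.1.2.** *Suppose that $f$ preserves twisting, and let $\varepsilon>0$. There is $\delta>0$ such that, for every diffeomorphism $\varphi$ of $S^3$ which is $\delta$-close to $f$, there is a diffeomorphism $\psi$ with these properties:*

- *$\psi$ is $\varepsilon$-close to the identity;*
- *$\varphi\circ\psi$ preserves $\xi$;*
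- *$\psi(p)=p$ whenever $\varphi$ preserves $\xi$ on the $\varepsilon$-ball about $p$.*

*Proof.* Choose a decomposition as in (C5) whose cells, and the balls into which $N$ is cut, have diameter less than $\varepsilon/20$. Let $U\subset\mathbf H$ be an invariant neighbourhood of $\Sigma$. Let $V_i\subset U$ be disjoint neighbourhoods of the $\alpha_i$, of diameter less than $\varepsilon/20$. By (T2), for $\delta$ small enough:

(a) $f^{-1}\varphi|_\Sigma$ is isotopic in $U$ to the inclusion;

(b) $f^{-1}\varphi(\alpha_i)$ is isotopic in $V_i$ to $\alpha_i$, and $\varphi^{-1}f(V_i)$ has diameter less than $\varepsilon/10$.

We modify $\varphi$ in eight rounds. We keep the name $\varphi$ and always write $\xi'=\varphi^*\xi$, which is tight. Each round composes $\varphi$ on the right with diffeomorphisms having disjoint supports. Each support will lie in a set of diameter less than $\varepsilon/10$ containing a point where $\xi'\ne\xi$, because we do nothing near a curve, piece, disc or ball around which $\xi'=\xi$ already. This gives the first and third properties of $\psi$. It remains to achieve $\xi'=\xi$.

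*Step 1: making $\Sigma$ convex.* By (b), the hypothesis on $f$, and (T1), the knot $\varphi(\alpha_i)$ is smoothly isotopic in $f(V_i)$ to a Legendrian knot with $tb=-1$. The contact framings therefore correspond. By the Legendrian neighbourhood theorem, an isotopy supported in $f(V_i)$ arranges $\xi'=\xi$ near $\alpha_i$. This is the first round.

In the second round we perturb the pieces by (C1), so that $\Sigma$ becomes $\xi'$-convex. We keep the original transverse field near the $\alpha_i$, and on every piece near which $\xi'=\xi$. The new dividing set $\Gamma'$ equals $\Gamma$ in those places. In particular it meets each $\alpha_i$ exactly twice. Both rounds are induced by isotopies in $f(U)$, so (a) still holds.

*Step 2: $\Gamma'$ is isotopic to $\Gamma$.* Let $c\subset\Sigma$ be an essential simple closed curve. Let $\sigma(c)$ be its linking number with a parallel copy in $\Sigma$.

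Apply (C4) to an invariant neighbourhood of $\varphi(\Sigma)$ inside $f(U)$. It gives a Legendrian knot $\gamma$, isotopic in $f(U)$ to $\varphi(c)$, with
$$tb(\gamma)=\sigma(c)-\tfrac12 i(c,\Gamma').$$
By the hypothesis on $f^{-1}$, the knot $f^{-1}(\gamma)$ is isotopic in $U$ to a Legendrian knot $\gamma'$ with the same $tb$. By (a) and (T1), $\gamma'$ is smoothly isotopic in $U$ to $c$. Now (C4) gives $tb(\gamma')\le\sigma(c)-\frac12i(c,\Gamma)$. Hence
$$i(c,\Gamma)\le i(c,\Gamma')\qquad\text{for every }c.\tag{1}$$

All components of $\Gamma$ and $\Gamma'$ are essential by (C2). Applying (1) to the components of $\Gamma'$ shows that the two multicurves can be made disjoint. So they consist of parallel copies of curves from a single pants decomposition. Each curve of that decomposition is crossed essentially by a curve $c$ missing all the others. For these $c$, inequality (1) says that each multiplicity in $\Gamma$ is at most the corresponding multiplicity in $\Gamma'$. Thus $\Gamma'=\Gamma_1\sqcup\Gamma_2$, with $\Gamma_1$ isotopic to $\Gamma$.

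Put $\alpha=\bigcup\alpha_i$. The complement of $\alpha\cup\Gamma$ consists of discs, none of which is a bigon. So $i(\alpha_i,\Gamma)=2$. It follows that $\Gamma_1$ is in minimal position with $\alpha$, and that $\Gamma_2$ misses $\alpha$. By uniqueness of minimal position, an isotopy of $\Sigma$ preserving $\alpha$ carries $\Gamma$ to $\Gamma_1$. Therefore $\Gamma_2$ lies in a union of discs, and it is empty.

*Step 3: matching near $\Sigma$.* The isotopy just found turns the pair of points $\Gamma\cap\alpha_i$ through an angle $m_i\pi$, with $m_i\in\mathbb Z$.

We claim that $m_i=0$ if $\alpha_i$ bounds a piece $P$ on which $\Gamma'=\Gamma$. The arcs of $\Gamma\cap P$ are pairwise non-isotopic, so each returns to itself. The track of an arc is then a free homotopy between powers of two different boundary curves of $P$. Since $P$ has at least three holes, both powers vanish. This proves the claim.

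In the third round we compose with
$$(x,y,z)\longmapsto(x+m_i\pi\, b(y,z),\,y,\,z),$$
where $b$ has small support and equals $1$ near the origin. This map preserves $\Sigma$, and it preserves $\xi$ near $\alpha_i$. Afterwards the two dividing sets are isotopic relative to the boundary on every piece. In the fourth round we apply (C1) to the pieces and obtain $\xi'=\xi$ near $\Sigma$.

*Step 4: matching everywhere.* On each $D_i$, after perturbation, both dividing sets are single arcs with the same endpoints, by (C2). So (C1) gives $\xi'=\xi$ near the $D_i$. Then (C3), applied inside the balls of $N$, gives $\xi'=\xi$ near $N$.

In particular, the two structures agree near the boundary of every $2$-cell. The same use of (C2) and (C1) makes them agree near the $2$-skeleton. Finally (C3), applied inside the $3$-cells, makes them agree everywhere. These are the last four rounds. ∎

### 2.2. Cutting off a contactomorphism close to the identity

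From now on distances refer to $d$.

**Proposition 2.2.1.** *Let $C\subset U$ and $D\subset U'$ be subsets of $\mathbf H$, with $C,D$ compact and $U,U'$ bounded and open. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If a contactomorphism $h$ is $\delta$-close to the identity on $U$ and equals the identity on $U\cap U'$, then there is a contactomorphism $k$, compactly supported in $U$ and $\varepsilon$-close to the identity, with $k=h$ on $C$ and $k=\mathrm{id}$ on $D$.*

*Proof.* Apply (T2) to compact neighbourhoods of $C$ and $D$, and then apply (T1). This gives a diffeomorphism $\varphi$ of $S^3$ equal to $h$ on a fixed neighbourhood of $C$, and to the identity on a fixed neighbourhood of $D\cup(S^3\setminus U)$. It is as close to the identity as we wish when $\delta$ is small.

The identity preserves twisting. Apply Theorem 2.1.2 with $f=\mathrm{id}$ and a tolerance small compared with $\varepsilon$ and with these neighbourhoods. Put $k=\varphi\circ\psi$. It preserves the coorientation of $\xi$, because it is the identity on an open set. ∎

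## 3. Construction of the symplectic extension

### 3.1. Approximation with finitely many local models

**Notation 3.1.1.** Let $\Lambda=\mathbb Z[i]\times\mathbb Z$. This is a lattice of $\mathbf H$, and the balls $B(a,1)$, $a\in\Lambda$, cover $\mathbf H$. Let $\Lambda_j$, $1\le j\le10^4$, be the left cosets of $\Delta_{10}\Lambda$ in $\Lambda$. Distinct points of one coset are at distance at least $10$. Put $r_j=2-j/10^4$.

We shall use Proposition 2.2.1 only for the finitely many configurations
$$C=\overline{B_2},\quad U=B_3,\quad D=\bigcup_{b\in J}\overline{B(b,r_j)},\quad U'=\bigcup_{b\in J}B(b,r_{j-1}),\tag{2}$$
where $J\subset\Lambda\cap\overline{B_5}$.

Let $\mathcal S=\{\Delta_{2^m}\tau_a: m\in\mathbb Z,\ a\in\Lambda\}$. A compact set of similarities contains only finitely many maps $S_1^{-1}S_2$ with $S_1,S_2\in\mathcal S$. Indeed, if such a map has ratio $2^k$, then it sends $0$ into the discrete set $\Delta_{2^{-|k|}}\Lambda$.

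Fix $K$ and put $e=(1,0)$. For each $K$-quasiconformal map $f$, choose $\nu(f)\in\mathcal S$ so that $u=\nu(f)^{-1}f$ satisfies
$$\|u(0)\|\le1,\qquad1\le d(u(0),u(e))\le2.$$
The $\eta$-quasisymmetric homeomorphisms with this normalisation form a compact subset $\mathcal K$ of the homeomorphism group of $\mathbf H$.

Below, "finitely many" always refers to a finite set independent of $f$.

**Lemma 3.1.2.** *If $S_1,S_2\in\mathcal S$ and $S_1^{-1}S_2$ takes finitely many values, then so does $\nu(fS_1)^{-1}\nu(fS_2)$.*

*Proof.* This map equals $u_1S_1^{-1}S_2u_2^{-1}$ with $u_1,u_2\in\mathcal K$, so it stays in a compact set of similarities. ∎

**Proposition 3.1.3.** *For every $\varepsilon>0$ there is a finite set $\mathcal M$ of maps $B_1\to\mathbf H$ with the following property. For every approximable $K$-quasiconformal $f$, there is a contactomorphism $g$ such that $f^{-1}g$ is $\varepsilon$-close to the identity and each map*
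$$g^a:=\nu(f\tau_a)^{-1}g\,\tau_a,\qquad a\in\Lambda,$$
*restricts on $B_1$ to an element of $\mathcal M$.*

*Proof.* We prove the following statement by induction on $j$.

$(P_j)$: For every $\varepsilon>0$ there is a finite set $\mathcal M_j(\varepsilon)$ such that, for all $f$ as above and all $R>0$, some contactomorphism $g$ satisfies:

- $f^{-1}g$ is $\varepsilon$-close to the identity on $B_{R+10}$;
- $g^a|_{B_{r_j}}\in\mathcal M_j(\varepsilon)$ for all $a\in(\Lambda_1\cup\dots\cup\Lambda_j)\cap B_R$.

The statement $(P_0)$ is approximability. Assume $(P_{j-1})$ and fix $\varepsilon$. Choose $\delta<\min(\varepsilon/2,1/2)$ such that $3\delta$ serves in Proposition 2.2.1 for the tolerance $\varepsilon/2$ and all configurations (2). Divide $\mathcal K$ into finitely many parts so that $u^{-1}u_*$ is $\delta$-close to the identity on $B_{10}$ whenever $u,u_*$ lie in the same part.

For each $(f,R)$, take the map $g$ given by $(P_{j-1})$ with tolerance $\delta$. For $a\in\Lambda_j\cap B_R$, define the *type* of $(f,R,a)$ to consist of:

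- the set $J$ of $b\in\Lambda\cap\overline{B_5}$ such that $ab\in(\Lambda_1\cup\dots\cup\Lambda_{j-1})\cap B_R$;
- the restriction of $g^a$ to the corresponding set $U'$ of (2);
- the part of $\mathcal K$ containing $u=\nu(f\tau_a)^{-1}f\tau_a$.

There are finitely many types. Indeed, on $B(b,r_{j-1})$ we have
$$g^a=\nu(f\tau_a)^{-1}\nu(f\tau_{ab})\,g^{ab}\,\tau_b^{-1},$$
and Lemma 3.1.2 applies. For each type that occurs, fix one triple of that type. Denote its maps $g^a$ and $u$ by $g_*$ and $u_*$.

For any triple of the same type, the contactomorphism
$$h=(g^a)^{-1}g_*=(u^{-1}g^a)^{-1}(u^{-1}u_*)(u_*^{-1}g_*)$$
is the identity on $U'$. It is also $3\delta$-close to the identity on $B_3$. Here we use that a homeomorphism $\delta$-close to the identity on $B_{10}$ has an inverse $\delta$-close to the identity on $B_9$.

Let $k_a$ be the cut-off of $h$ given by Proposition 2.2.1. Replace $g$ by
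$$g\circ\prod_{a\in\Lambda_j\cap B_R}\tau_ak_a\tau_a^{-1}.$$
The factors have disjoint supports, so the new error is at most $\delta+\varepsilon/2\le\varepsilon$. Nothing changes on the balls of radius $r_j$ about the points treated earlier. For $a\in\Lambda_j\cap B_R$, the new $g^a$ equals $g_*$ on $B_2$. This proves $(P_j)$.

Finally take $j=10^4$ and let $R\to\infty$. On each ball $B(a,1)$ there are finitely many possibilities for $g$, so a diagonal subsequence is eventually constant on each of these balls. The limit $g$ is an injective local contactomorphism. It is proper, because $f^{-1}g$ is $\varepsilon$-close to the identity. Hence it is onto. ∎

### 3.2. A path of contactomorphisms through all scales

**Proposition 3.2.1.** *There are absolute constants $\varepsilon_0,C_0>0$ with the following property. Let $\mathcal H$ be a family of contactomorphisms $\varepsilon_0$-close to the identity, for which the restrictions $\tau_a^{-1}h\tau_a|_{B_1}$, with $h\in\mathcal H$ and $a\in\Lambda$, form a finite set. Then each $h\in\mathcal H$ is the end of a smooth contact isotopy $(h_\sigma)_{\sigma\in[0,1]}$ from the identity, such that:*

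- *the isotopy is stationary near its ends and $C_0$-close to the identity;*
- *the maps $(\sigma,p)\mapsto\tau_a^{-1}h_\sigma\tau_a(p)$ on $[0,1]\times B_1$ form a finite set.*

*Proof.* Put $\varepsilon_{10^4}=1$. Going downwards, choose $\varepsilon_{j-1}\le\varepsilon_j/2$ to serve in Proposition 2.2.1 for the tolerance $\varepsilon_j/2$ and all configurations (2).

Starting from $h^{(0)}=h$, we construct maps $h^{(j)}$ which are $\varepsilon_j$-close to the identity, have the same finiteness property as $\mathcal H$, and equal the identity on $B(a,r_j)$ for $a\in\Lambda_1\cup\dots\cup\Lambda_j$.

For $a\in\Lambda_j$, let $k_a$ be a cut-off of $\tau_a^{-1}(h^{(j-1)})^{-1}\tau_a$, where $J$ records the nearby points of the earlier cosets. The requirements on $k_a$ depend only on $J$ and on the restriction of this map to $B_3$. So all the $k_a$ can be taken from one finite set. Put
$$\kappa_j=\prod_{a\in\Lambda_j}\tau_ak_a\tau_a^{-1},\qquad h^{(j)}=h^{(j-1)}\kappa_j.$$
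These maps have the required properties. The last one is the identity, so $h=\kappa_{10^4}^{-1}\cdots\kappa_1^{-1}$.

Each $k_a$ is contact isotopic to the identity with support in $B_3$. To see this, first deform it to $\Delta_rk_a\Delta_r^{-1}$ with $r$ small, and then use the conjugate by $\Delta_r$ of an isotopy given by (C6). Fix one such isotopy, stationary near its ends, for each of the finitely many $k_a$. Substituting these isotopies in the product gives $h_\sigma$, with $C_0=6\cdot10^4$. ∎

**Theorem 3.2.2.** *For every approximable $K$-quasiconformal $f$ there is a smooth path of contactomorphisms $(g_s)_{s\in\mathbb R}$ with the following properties.*

(a) *$f^{-1}g_s$ is $C2^s$-close to the identity, for an absolute constant $C$.*

(b) *For each $R>0$, the maps*
$$(\sigma,p)\longmapsto\nu(fS)^{-1}g_{m+\sigma}S(p)\quad\text{on }[-R,R]\times B_R,\qquad S=\Delta_{2^m}\tau_a\in\mathcal S,$$
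*belong to a finite set depending only on $K$ and $R$.*

*Proof.* For $m\in\mathbb Z$, apply Proposition 3.1.3 to $f\Delta_{2^m}$ with $\varepsilon=\varepsilon_0/3$. Write the resulting map as $g_m\Delta_{2^m}$. Then $f^{-1}g_m$ is $2^m\varepsilon$-close to the identity.

For integers $|k|\le R$, the maps $\nu(fS)^{-1}g_{m+k}S|_{B_R}$ are finitely many. Indeed, $B_R$ is covered by sets $S^{-1}S_2(B_1)$, where $S_2\in\mathcal S$ has ratio $2^{m+k}$ and $S^{-1}S_2$ takes finitely many values. On such a set the map is
$$\big(\nu(fS)^{-1}\nu(fS_2)\big)\circ\big(\nu(fS_2)^{-1}g_{m+k}S_2\big)\circ\big(S_2^{-1}S\big),$$
and there are finitely many possibilities for each factor.

It follows that the maps $h_m=\Delta_{2^m}^{-1}g_{m+1}^{-1}g_m\Delta_{2^m}$, taken over all $m$ and all $f$, satisfy the finiteness hypothesis of Proposition 3.2.1. They are also $3\varepsilon$-close to the identity. With the isotopies $h_{m,\sigma}$ of that proposition, put
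$$g_s=g_{m+1}\,\Delta_{2^m}\,h_{m,\,m+1-s}\,\Delta_{2^m}^{-1},\qquad m\le s\le m+1.$$
Properties (a) and (b) follow from those of the $g_m$ and of the isotopies. ∎

By (b), the distortion of $g_s$ is bounded by a constant $K'(K)$. By (a), $g_s\to f$ locally uniformly as $s\to-\infty$. So condition 1 of the Main Theorem implies condition 2.

### 3.3. Construction of the map

Put
$$\ell(p,r)=\sup\{d(f(p),f(q)):d(p,q)\le r\}.$$
We write $\asymp$ for equality up to factors bounded in terms of $K$.

Let $S\in\mathcal S$ have ratio $2^m$, and let $p\in S(B_1)$ and $s\in[m,m+1]$. By quasisymmetry, the ratio of $\nu(fS)$ is comparable to $\ell(p,2^s)$. So Theorem 3.2.2(b) gives
$$\lambda_{g_s}(p)\asymp4^{-s}\ell(p,2^s)^2.\tag{3}$$
The next lemma provides the room needed to interpolate between two lifts.

**Lemma 3.3.1.** *There is an integer $n=n(K)\ge1$ such that the conformal factor of $g_{s'}^{-1}g_s$ is less than $4^{n-1}$ whenever $s'-n\le s\le s'$.*

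*Proof.* Let $x=s'-s\ge0$ and $q=g_{s'}^{-1}g_s(p)$. Then $d(p,q)\le2C2^{s'}$, so $\ell(q,2^{s'})\asymp\ell(p,2^{s'})$. By (3) and quasisymmetry, the conformal factor at $p$ is
$$\frac{\lambda_{g_s}(p)}{\lambda_{g_{s'}}(q)}\le C_1(K)\,4^x\,\eta(2^{-x})^2.$$
For $0\le x\le n$, treating $x\le n/2$ and $x\ge n/2$ separately gives
$$4^{x-n}\eta(2^{-x})^2\le\max\big(2^{-n}\eta(1)^2,\ \eta(2^{-n/2})^2\big).$$
The right-hand side tends to $0$ as $n\to\infty$. ∎

**Theorem 3.3.2.** *Every approximable $K$-quasiconformal map is the boundary value of a smooth $L(K)$-bi-Lipschitz symplectomorphism of $\mathbf H^2_{\mathbb C}$.*

*Proof.* Put $v_j=4^{jn}$ for $j\in\mathbb Z$. Fix a smooth function $\chi$ equal to $1$ on $(0,1/2]$ and to $0$ on $[3/4,\infty)$.

*Step 1: interpolation between two lifts.* Fix $j$. Consider the contact isotopy $u_s=g_{(j+1)n}^{-1}g_s$, where $s$ decreases from $(j+1)n$ to $jn$. It starts at the identity. Its lift preserves $\theta$, so the generator $Y_s$ of the lift satisfies $\iota_{Y_s}d\theta=-dH_s$, with $H_s=\theta(Y_s)$. Let $Y'_s$ be the Hamiltonian field of $\chi(v/v_{j+1})H_s$.

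Conjugate by $\hat S$, where $S=\Delta_{2^{jn}}\tau_a$, and shift time by $jn$. By Theorem 3.2.2, for each $R$ there are then finitely many possibilities for $Y'_s$ on $B_R\times(0,\infty)$. For small $v$ the field commutes with the scalings of $v$, and for large $v$ it vanishes. Since $a$ is arbitrary, the conjugated field is bounded in terms of $K$ for the product of a left-invariant Riemannian metric on $\mathbf H$ with $(dv/v)^2$. This metric is complete. So the flow exists up to time $jn$ and defines a symplectomorphism $\Phi_j$.

By Lemma 3.3.1, the isotopy $\hat u_s$ keeps $\{v\le2v_j\}$ inside $\{v<v_{j+1}/2\}$, where $Y'_s=Y_s$. Hence $F_j=\hat g_{(j+1)n}\circ\Phi_j$ satisfies
$$F_j=\hat g_{jn}\ \text{ on }\{v\le2v_j\},\qquad F_j=\hat g_{(j+1)n}\ \text{ on }\{v\ge\tfrac34v_{j+1}\}.\tag{4}$$

*Step 2: gluing.* Define $F=F_j$ on $\{v_j\le v\le v_{j+1}\}$. By (4), consecutive maps agree near the common horosphere. So $F$ is smooth and symplectic.

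Let $E_j=\hat g_{jn}(\{v\le v_j\})$. By (4), $F_j$ maps $\{v\le v_j\}$ onto $E_j$ and $\{v\le v_{j+1}\}$ onto $E_{j+1}$. Thus the $E_j$ increase, and $F$ maps $\{v_j<v\le v_{j+1}\}$ bijectively onto $E_{j+1}\setminus E_j$.

The set $E_j$ is the region under the graph of
$$q\longmapsto v_j\,\lambda_{g_{jn}}(g_{jn}^{-1}(q))\asymp\ell(f^{-1}(q),2^{jn})^2.$$
For fixed $q$, this tends to $0$ as $j\to-\infty$ and to $\infty$ as $j\to+\infty$. Therefore $F$ is bijective.

*Step 3: bounds and boundary value.* The sets $\hat S(\overline{B_1}\times[1,4^n])$, with $S=\Delta_{2^{jn}}\tau_a$, cover $\mathbf H^2_{\mathbb C}$. By Step 1, the conjugated trajectories starting near $\overline{B_1}\times[1,4^n]$ stay in a fixed compact set. Hence, on a fixed neighbourhood of $\overline{B_1}\times[1,4^n]$, the maps
$$\widehat{\nu(fS)}^{\,-1}\circ F\circ\hat S$$
belong to a finite set depending only on $K$. The outer factors are isometries. So $\|dF\|$ and $\|dF^{-1}\|$ are bounded by some $L(K)$, and $F$ is $L(K)$-bi-Lipschitz.

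The same finiteness shows that $F(p,v)=(q,v')$ satisfies
$$d(q,f(p))\le C_2(K)\,\ell(p,\sqrt v),\qquad v'\asymp\ell(p,\sqrt v)^2.$$
A bi-Lipschitz homeomorphism of $\mathbf H^2_{\mathbb C}$ extends to a homeomorphism of the closed ball. These estimates identify its boundary value with $f$. ∎

## 4. Necessity of the approximation condition

This section proves the following result, in which $f$ need not be quasiconformal.

**Theorem 4.0.1.** *If a homeomorphism $f$ of $\mathbf H$ is the boundary value of a symplectomorphism $F$ of $\mathbf H^2_{\mathbb C}$, then $f$ is approximable.*

Since $F$ preserves the orientation of the ball, $f$ preserves that of $S^3$. We shall show that $f$ preserves twisting, and then apply Theorem 2.1.2.

### 4.1. Shape of a thickened torus

**Definition 4.1.1** (after [Si, El1])**.** Let $W\subset\mathbf H$ be homeomorphic to the product of $T^2$ with an interval. Its *shape* $\operatorname{sh}(W)\subset H^1(W;\mathbb R)$ is the set of classes represented by $\theta$ on embedded Lagrangian tori in $W\times(0,\infty)$ whose projection to $W$ is a homotopy equivalence.

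The shape increases under inclusions which are homotopy equivalences. It is preserved by contact diffeomorphisms which preserve the coorientation, and changes sign under those which reverse it.

For an open interval $I$ of length less than $\pi$, let $M_I$ be $T^2\times I$ with the contact form $\cos x\,dq_1+\sin x\,dq_2$. Let $C_I\subset\mathbb R^2$ be the open cone of directions in $I$. The symplectisation of $M_I$ is $T^2\times C_I\subset T^*T^2$, and
$$\operatorname{sh}(M_I)=C_I.\tag{5}$$
Indeed, constant sections realise every class in $C_I$. Conversely, a Lagrangian torus of class $a$ becomes exact after translation by $-a$. It then meets the zero section by Gromov's theorem [Gr], so $a\in C_I$.

A torus is *pre-Lagrangian* if it is a level $T^2\times\{x\}$ of a neighbourhood contactomorphic to some $M_I$. Its *class* is the ray through $(\cos x,\sin x)$. The kernel of this class is the direction of its characteristic foliation.

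We use two consequences of the classification of tight structures [Ho, Theorems 2.2 and 2.3, §§4–5].

**(C7)** A tight $T^2\times[0,1]$ with convex boundary either contains a boundary-parallel pre-Lagrangian torus or is nonrotative. In the second case it is, up to the choice of characteristic foliation on the boundary, an $S^1$-invariant structure on $A\times S^1$, with $A$ an annulus. This structure is determined by its dividing set on $A$, which consists of arcs, at least two of them crossing $A$.

**(C8)** Say that a torus around a knot has *slope* $s$ if its dividing or characteristic direction is a Seifert longitude plus $s$ meridians. Let $V\subset\mathbf H$ be a solid torus with convex boundary of slope $s_0$. Then $s_0$ is finite, and it is the supremum of the slopes of boundary-parallel pre-Lagrangian tori in $V$. Every integer at most $s_0$ is the $tb$ of a Legendrian core of $V$.

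**Lemma 4.1.2.** *If $W$ is open, then $f^*\operatorname{sh}(f(W))=\operatorname{sh}(W)$.*

*Proof.* Let $T$ be a Lagrangian torus representing $a\in\operatorname{sh}(W)$. Its image $T_c$ under $v\mapsto cv$ is Lagrangian and represents $a/c$. The form $F^*\theta-\theta$ is closed on a ball, hence exact. So $F(T_c)$ has the same periods as $T_c$.

For small $c$, the projection of $F(T_c)$ is uniformly close to the image under $f$ of the projection of $T$. It therefore lies in $f(W)$, in the expected homotopy class. Scaling $v$ back gives $a\in f^*\operatorname{sh}(f(W))$. The same argument for $F^{-1}$ gives the other inclusion. ∎

**Lemma 4.1.3.** *The shape of a nonrotative thickened torus is contained in a line.*

*Proof.* Write it as $A\times S^1$, as in (C7). We first complete the dividing arcs of $A$ to a single essential circle in a larger annulus. Absorb the boundary-parallel arcs one at a time, by joining an end of an innermost one to the adjacent end of another arc. Then join neighbouring crossing arcs alternately on the two sides of the annulus.

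For an interval $J$ about $0$, the structure of $M_J$ is invariant under $\partial_{q_2}$. Its dividing set on the annulus $\{q_2=0\}$ is the single circle $\{x=0\}$. So $A$ embeds in this annulus with the prescribed dividing set. By (C7) and flexibility of the boundary, our thickened torus has a contact embedding in $M_J$. This embedding is a homotopy equivalence, and its homotopy class does not depend on $J$. Apply (5) and shrink $J$ to $0$. ∎

**Proposition 4.1.4.** *Let $M_I$ be contact embedded in $\mathbf H$. Then $f(M_I)$ contains a pre-Lagrangian torus whose inclusion is a homotopy equivalence and whose class, pulled back by $f$, lies in $C_I$.*

*Proof.* Take $I'\Subset I$. By (T1) and a perturbation, there is a smooth compact thickened torus $W$ with convex boundary such that
$$f(M_{I'})\subset W\subset f(M_I),$$
both inclusions being homotopy equivalences. By Lemma 4.1.2 and (5),
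$$C_{I'}\subset f^*\operatorname{sh}(W)\subset C_I.$$
By the first inclusion and Lemma 4.1.3, $W$ is not nonrotative. So (C7) gives a boundary-parallel pre-Lagrangian torus in $W$. Its class lies in $\operatorname{sh}(W)$, and the second inclusion finishes the proof. ∎

### 4.2. End of the proof and examples

**Proposition 4.2.1.** *The map $f$ preserves twisting.*

*Proof.* Let $\gamma$ be a Legendrian knot. We may assume that its neighbourhood $V$ is an open tube. Let $V_0\subset V$ be a standard neighbourhood of $\gamma$, whose convex boundary has slope $tb(\gamma)$.

Take the image of an intermediate tube under a smooth approximation of $f$, and perturb its boundary. This gives a solid torus $V'$ with convex boundary such that $f(V_0)\subset V'\subset f(V)$. By (T2), its core is isotopic in $f(V)$ to $f(\gamma)$. Let $s'$ be its boundary slope.

By (C8), $V_0$ contains boundary-parallel pre-Lagrangian tori with slopes arbitrarily close to $tb(\gamma)$. Apply Proposition 4.1.4 to a thin neighbourhood $M_I\subset V_0$ of one of them. The resulting pre-Lagrangian torus lies in $V'$ and is parallel to $\partial V'$.

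The map $f$ preserves the orientation, meridians and Seifert longitudes. So the slope of this new torus is also arbitrarily close to $tb(\gamma)$. By (C8), $s'\ge tb(\gamma)$, and $V'$ has a Legendrian core with the same $tb$ as $\gamma$.

The same argument applies to $f^{-1}$, which is the boundary value of $F^{-1}$. ∎

*Proof of Theorem 4.0.1.* By (T1), Proposition 4.2.1 and Theorem 2.1.2, $f$ is a uniform limit on $S^3$ of diffeomorphisms $g_k$ preserving the plane field $\xi$. After composing with unitary maps tending to the identity, we may assume that they fix $\infty$.

It remains to check the coorientation. Choose $M_{I'}\Subset M_I\subset\mathbf H$. For large $k$ we have $g_k(M_{I'})\subset f(M_I)$, and $g_k|_{M_{I'}}$ is homotopic to $f$ there. If $g_k$ reversed the coorientation, then
$$-C_{I'}=g_k^*\operatorname{sh}(g_k(M_{I'}))\subset f^*\operatorname{sh}(f(M_I))=C_I.$$
This is impossible, since $I$ has length less than $\pi$. ∎

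Theorems 3.2.2, 3.3.2 and 4.0.1 together prove the Main Theorem.

**Remark 4.2.2.** The Main Theorem applies equally to quasiconformal maps of the CR sphere. Composing with a holomorphic isometry makes such a map fix $\infty$.

**Example 4.2.3.** 1) Let $f$ be a $C^2$ diffeomorphism of $\mathbf H$ with $f^*\omega=\lambda\omega$ and $\lambda>0$. We check that it is approximable. We may assume $f(0)=0$. As $r\to0$, the maps $f_r=\Delta_r^{-1}f\Delta_r$ converge locally uniformly to the Pansu differential $A$ of $f$ at $0$, which is a linear contactomorphism.

For $r_0>0$, the isotopy $f_rf_{r_0}^{-1}$, $r\in[r_0,1]$, is generated by a $C^1$ contact vector field $X_r$. This field is a linear expression in the function $\omega(X_r)$ and its first derivatives. Approximate that function in $C^1_{\mathrm{loc}}$ by smooth compactly supported functions. The associated contact fields converge locally uniformly to $X_r$, and their flows converge by Gronwall's lemma. So $ff_{r_0}^{-1}$ is approximable.

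Letting $r_0\to0$ shows that $fA^{-1}$, and hence $f$, is approximable. If $f$ is $K$-quasiconformal, it therefore has an $L(K)$-bi-Lipschitz symplectic extension, however large its derivatives are.

2) The radial stretch maps $f_k$ of [BFP], reconstructed in [Ti], satisfy $\|f_k(p)\|=\|p\|^k$. As $k$ varies, they form a smooth contact isotopy of $\mathbf H\setminus\{0\}$ through the identity. Cutting off its Hamiltonian near $0$ gives contactomorphisms equal to $f_k$ outside arbitrarily small balls. So $f_k$ is approximable.

Approximable homeomorphisms form a closed subgroup of the homeomorphism group of $\mathbf H$. The Main Theorem thus applies to every quasiconformal homeomorphism in the closed group generated by the maps of 1) and 2).
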